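\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Dom}{\mathfrak{S}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Strong quasiconvexity and finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran proved that a strongly quasiconvex subgroup of a finitely generated group is undistorted and has finite height. We prove the converse in all finitely generated Coxeter groups and all virtually compact special groups. We also show that undistortion can be replaced by finite generation of the intersections with stabilizers of finite families of walls. This gives a purely algebraic description of all strongly quasiconvex subgroups of Coxeter groups, stable or not.

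In a hierarchically hyperbolic group, we prove that a subgroup is strongly quasiconvex if and only if it is undistorted and meets the stabilizer of each product domain in a finite or finite index subgroup. We also prove that undistorted purely loxodromic subgroups are stable, answering a question of Abbott-Behrstock-Durham. An arithmetic example shows that finite height is not sufficient in this setting.
\end{abstract}

\subjclass[2020]{20F65, 20F67, 20F55}
\maketitle

\section{Introduction}

Convexity of a subgroup is a geometric condition with strong algebraic consequences, and it is natural to ask whether these consequences determine it. For example, quasiconvex subgroups of hyperbolic groups have finite height, and Swarup asked whether every finitely generated subgroup of finite height is quasiconvex. For groups which are not hyperbolic, the appropriate notion of convexity was introduced by Tran \cite{Tran} and, under the name \emph{Morse subgroup}, by Genevois \cite{Gen}.

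\begin{defn}
A subgroup $H$ of a finitely generated group $G$ is \emph{strongly quasiconvex} if quasi-geodesics of $G$ with endpoints in $H$ stay within a distance of $H$ that is bounded in terms of their quasi-geodesic constants.
\end{defn}

The strongly quasiconvex subgroups which are hyperbolic are exactly the stable subgroups of Durham-Taylor \cite{DT}. Tran proved that every strongly quasiconvex subgroup is undistorted and has finite height and finite width \cite[Theorem 1.2]{Tran}. He also characterized strong quasiconvexity for subgroups of one-ended right-angled Artin groups, and for special subgroups of two-dimensional right-angled Coxeter groups \cite[Theorems 1.16 and 1.11]{Tran}.

In this paper, we show that Tran's necessary conditions are sufficient in a class of groups which contains all right-angled Artin groups and all finitely generated Coxeter groups. The subgroups are not assumed to be hyperbolic, special, or convex in any sense. We then prove a counterpart for hierarchically hyperbolic groups.

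\subsection{Strong quasiconvexity and finite height}

We say that a subgroup $H$ of $G$ \emph{absorbs centralizers} if $H\cap C_G(h)$ has finite index in $C_G(h)$ for every infinite order element $h\in H$. This is a consequence of finite height, and also of finite width (see Lemma \ref{absorb}).

A Coxeter group acts on its Davis complex, whose \emph{walls} are the fixed sets of the reflections. A compact special group acts on a $\CAT(0)$ cube complex, whose \emph{walls} are the hyperplanes. In both cases, a \emph{wall subgroup} is the group of all elements that preserve each side of each wall in a given finite family. The empty family is allowed, so the whole group is a wall subgroup. For a virtually compact special group, we use the walls and wall subgroups of a fixed compact special subgroup of finite index. Our main theorem is the following.

\begin{thm}\label{main}
Let $G$ be a finitely generated Coxeter group or a virtually compact special group, and let $H$ be a subgroup of $G$. Then the following are equivalent:
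\begin{enumerate}
\item $H$ is strongly quasiconvex.
\item $H$ has finite height and is undistorted.
\item $H$ has finite height and $H\cap Z$ is finitely generated for every wall subgroup $Z$.
\end{enumerate}
In (2) and (3), finite height can be replaced by finite width, or by the condition that $H$ absorbs centralizers.
\end{thm}

Tran asked in \cite{TranMal} whether finitely generated subgroups of finite height are strongly quasiconvex. Nguyen-Tran-Yang \cite{NTY} proved that they are in fundamental groups of compact orientable $3$--manifolds without Sol summands, and gave counterexamples when there is such a summand. For cubulated hyperbolic groups, Beeker-Lazarovich \cite{BL} characterized quasiconvexity by finite generation of intersections with hyperplane stabilizers. Condition (3) is modeled on their theorem.

Outside these settings, Genevois \cite{Gen} and Russell-Spriano-Tran \cite{RST} gave geometric characterizations of strong quasiconvexity in cubulated groups and in hierarchically hyperbolic spaces. These describe the strongly quasiconvex subgroups among those which are convex cocompact or hierarchically quasiconvex. In Theorem \ref{main}, convexity is part of the conclusion.

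\subsection{Strong quasiconvexity in Coxeter groups}

A parabolic subgroup of a Coxeter group is \emph{wide} if it has at least two infinite irreducible factors, or an irreducible affine factor of rank at least $3$.

\begin{thm}\label{coxeter}
Let $W$ be a finitely generated Coxeter group and $H$ a subgroup of $W$. Then $H$ is strongly quasiconvex if and only if both of the following hold:
\begin{enumerate}
\item $H\cap C_W(F)$ is finitely generated for every finite, possibly empty, set $F$ of reflections.
\item For every wide parabolic subgroup $P$, the group $H\cap P$ is finite or has finite index in $P$.
\end{enumerate}
The statement remains true if (1) is replaced by the condition that $H$ is undistorted.
\end{thm}

The closest earlier work is that of Cashen-Chu-Tao \cite{CCT}. They determine which special subgroups of $W$ are strongly quasiconvex, extending the right-angled case in \cite{Tran,Gen,RST}. They also prove that a subgroup of $W$ is stable if and only if it is undistorted and purely loxodromic. Theorem \ref{coxeter} covers in addition the subgroups which are neither special nor stable. In the right-angled case it answers the question in \cite[Section 7.2]{Tran}, which asks for a description of all strongly quasiconvex subgroups through the defining graph.

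\begin{cor}\label{racg}
A subgroup $H$ of a right-angled Coxeter group $G_\Gamma$ is strongly quasiconvex if and only if the following holds for every induced subgraph $\Lambda$ of $\Gamma$ and every conjugate $P$ of $G_\Lambda$. The group $H\cap P$ is finitely generated, and it is finite or of finite index in $P$ whenever $\Lambda$ is a join of two non-complete graphs.
\end{cor}

\subsection{Finitely generated subgroups and lower relative divergence}

In many groups, condition (3) of Theorem \ref{main} only requires $H$ itself to be finitely generated.

\begin{cor}\label{fg}
Let $G$ be as in Theorem \ref{main}. Assume that the stabilizer of each wall is finite, virtually cyclic, or virtually contained in a subgroup $A\times B$ of $G$ with $A$ and $B$ infinite. Then a finitely generated subgroup of $G$ is strongly quasiconvex if and only if it has finite height, if and only if it absorbs centralizers.
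\end{cor}

The hypothesis holds for all right-angled Artin groups. It also holds for right-angled Coxeter groups in which each vertex link lies in an induced join of two non-complete graphs. Loxodromic elements of right-angled Artin groups have cyclic centralizers \cite{BC}. Therefore Corollary \ref{fg} contains the fact that finitely generated purely loxodromic subgroups of these groups are strongly quasiconvex (see \cite{KMT} and \cite[Corollary 1.17]{Tran}). Another part of Tran's theorem, the stability of strongly quasiconvex subgroups of infinite index, has been extended to other groups in \cite{Kim,RST,BCKMT,FHMM}.

Tran's criterion by completely super linear lower relative divergence \cite[Theorems 1.5 and 1.16]{Tran} becomes a dichotomy.

\begin{cor}\label{div}
Let $G$ be as in Theorem \ref{main} and $H$ an infinite undistorted subgroup of $G$. Then $H$ is strongly quasiconvex if and only if the lower relative divergence of $G$ with respect to $H$ is not linear. If $G$ is as in Corollary \ref{fg}, this holds for every infinite finitely generated subgroup $H$.
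\end{cor}

\subsection{Strong quasiconvexity and stability in hierarchically hyperbolic groups}

Let $(G,\Dom)$ be a hierarchically hyperbolic group with maximal domain $S$. A domain $U$ is \emph{unbounded} if $G$ has unbounded projection to the hyperbolic space $\CC U$. We call $U$ a \emph{product domain} if it is unbounded and orthogonal to some unbounded domain.

\begin{thm}\label{hhg}
Let $(G,\Dom)$ be a hierarchically hyperbolic group and $H$ a subgroup of $G$. Then the following are equivalent:
\begin{enumerate}
\item $H$ is strongly quasiconvex.
\item $H$ is undistorted, and for every product domain $U$ the group $H\cap\Stab(U)$ is finite or has finite index in $\Stab(U)$.
\end{enumerate}
\end{thm}

This is an analogue of Tran's theorem on relatively hyperbolic groups \cite[Theorem 1.9]{Tran}. The same proof characterizes stability. An infinite order element is \emph{Morse} if it generates a strongly quasiconvex subgroup.

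\begin{thm}\label{stable}
A subgroup $H$ of a hierarchically hyperbolic group $(G,\Dom)$ is stable if and only if it is undistorted and all its infinite order elements are Morse. Moreover, $H$ is stable if it is undistorted and all its infinite order elements are loxodromic on $\CC S$.
\end{thm}

The last statement is the implication that was missing in the first part of Question C of Abbott-Behrstock-Durham \cite{ABD}, so that question has a positive answer. For mapping class groups, it is the theorem of Bestvina-Bromberg-Kent-Leininger \cite{BBKL}. Their paper is the source of two ideas used below: producing elements of a stabilizer by the pigeonhole principle along a path in $H$, and passing to a minimal complexity. Cashen-Chu-Tao \cite{CCT} adapted that proof to Coxeter groups. To treat subgroups which are not stable, we apply these ideas to two paths at once, one inside $H$ and one far from $H$.

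Theorem \ref{main} itself does not extend to hierarchically hyperbolic groups, or to cocompactly cubulated groups.

\begin{prop}\label{example}
There is a group acting properly and cocompactly on a product of two trees which has an undistorted, almost malnormal, virtually cyclic subgroup that is not strongly quasiconvex.
\end{prop}

This gives a negative answer to Question 5 of \cite{RST}, which asks whether finitely generated almost malnormal subgroups of hierarchically hyperbolic groups are strongly quasiconvex. The example relies on the cyclic centralizers in quaternion lattices studied by Rattaggi-Robertson \cite{RR}.

\subsection{Some questions}

We do not settle Swarup's question. By Theorem \ref{main}, its analogue for the groups considered here is equivalent to the following.

\begin{ques}
Let $G$ be as in Theorem \ref{main}. Does a finitely generated subgroup of finite height meet every wall subgroup in a finitely generated group?
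\end{ques}

It would also be interesting to know how far the converse of Tran's theorem extends.

\begin{ques}
Are undistorted subgroups of finite height strongly quasiconvex in all Artin groups? Are they strongly quasiconvex in $\mathrm{Out}(F_n)$?
\end{ques}

\section{Preliminaries}

In this section, we fix terminology, quote the results of \cite{Tran} that we need, and prove three elementary lemmas.

Finitely generated groups carry word metrics $d$, and $N_r(Y)$ is the open $r$--neighborhood of $Y$. Undistorted subgroups are finitely generated by definition. A subgroup $A$ is \emph{virtually contained} in $H$ if $A\cap H$ has finite index in $A$.

\begin{defn}
Let $H$ be a subgroup of a finitely generated group $G$.
\begin{enumerate}
\item $H$ has \emph{finite height} if there is a bound on the number of distinct cosets $g_iH$ for which $\bigcap g_iHg_i^{-1}$ is infinite. It has \emph{finite width} if there is a bound on the number of distinct cosets $g_iH$ for which the groups $g_iHg_i^{-1}$ have pairwise infinite intersections.
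\item $H$ is \emph{stable} if it is undistorted and the Hausdorff distance between two quasi-geodesics of $G$ with the same endpoints in $H$ is bounded in terms of their constants.
\end{enumerate}
\end{defn}

\begin{defn}
Let $d_r$ be the length metric on the complement of $N_r(H)$ in a Cayley graph of $G$. For $\rho\in(0,1]$ and $n\geq2$, let $\sigma^n_\rho(r)$ be the infimum of $d_{\rho r}(x,y)$ over the points $x,y$ at distance exactly $r$ from $H$ with $d_r(x,y)<\infty$ and $d(x,y)\geq nr$. The family $\{\sigma^n_\rho\}$ is the \emph{lower relative divergence} of $G$ with respect to $H$. It is \emph{linear} if $\sigma^n_\rho(r)=O(r)$ for all $n$ and all sufficiently small $\rho$.
\end{defn}

\begin{thm}[Theorems 1.2, 1.5, 4.8 and Propositions 4.10, 4.11 in \cite{Tran}]\label{tran}
Let $H$ be a subgroup of a finitely generated group $G$. Then $H$ is stable if and only if it is strongly quasiconvex and hyperbolic. If $H$ is strongly quasiconvex, then:
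\begin{enumerate}
\item $H$ is undistorted and has finite height and finite width.
\item If $A$ is undistorted in $G$, then $H\cap A$ is strongly quasiconvex in $A$.
\item Strongly quasiconvex subgroups of $H$ are strongly quasiconvex in $G$.
\item If $H$ is infinite, then there is $n$ such that $\sigma^n_\rho(r)/r\to\infty$ for every $\rho$.
\end{enumerate}
\end{thm}

\begin{lem}\label{cosets}
Let $A$ and $H$ be subgroups of a finitely generated group $G$. For every $R>0$ the set $A\cap N_R(H)$ is a finite union of right cosets of $A\cap H$. If $A$ is virtually contained in $H$ and $F\subset G$ is finite, then $HAF$ lies in a bounded neighborhood of $H$.
\end{lem}

\begin{proof}
The elements of $N_R(H)$ form finitely many cosets $Hg$, and each $A\cap Hg$ is empty or a right coset of $A\cap H$. For the second statement, write $A=(A\cap H)F'$ with $F'$ finite. Then $HAF=HF'F$.
\end{proof}

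The next observation is implicit in \cite[Section 8]{Tran}.

\begin{lem}\label{absorb}
A subgroup of finite height or finite width absorbs centralizers.
\end{lem}

\begin{proof}
Suppose $h\in H$ has infinite order and $C_G(h)$ is not virtually contained in $H$. Then there are infinitely many distinct cosets $c_iH$ with $c_i\in C_G(h)$. Every $c_iHc_i^{-1}$ contains $\langle h\rangle$, so the height and the width are infinite.
\end{proof}

\begin{lem}\label{product}
Let $A$ and $B$ be unbounded geodesic spaces and $\Phi\colon A\times B\to G$ a quasi-isometric embedding. Let $P$ be a subgroup which lies in a bounded neighborhood of the image of $\Phi$. If $H$ is strongly quasiconvex and $H\cap P$ is infinite, then the image of $\Phi$ lies in a bounded neighborhood of $H$, and $P$ is virtually contained in $H$.
\end{lem}

\begin{proof}
Give $A\times B$ the $\ell^1$ metric and let $M_r=\Phi^{-1}(N_r(H))$. This set is unbounded for some $r$. After possibly exchanging the factors, $M_r$ contains points $(a,b)$ and $(a_n,b_n)$ with $d(a,a_n)\to\infty$ and $d(b,b_n)\leq d(a,a_n)$.

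Given $v\in B$, choose $n$ with $d(a,a_n)\geq d(b,v)$. Join $(a,b)$, $(a,v)$, $(a_n,v)$, $(a_n,b_n)$ in this order by geodesics in the factors. Any two consecutive segments form a geodesic. The first and last segments are at least $d(a,a_n)$ apart, and the total length is at most $4d(a,a_n)$. Hence this path is a $(4,0)$--quasi-geodesic with endpoints in $M_r$. It follows that $\{a\}\times B\subset M_{r'}$ for some $r'$.

We now repeat the argument with the factors exchanged, using $(a,v)$ and an unbounded sequence in $\{a\}\times B$. This gives $A\times\{v\}\subset M_{r''}$, where $r''$ does not depend on $v$. The statement about $P$ follows from Lemma \ref{cosets}.
\end{proof}

\section{Detecting strong quasiconvexity via parallel paths}

In this section, we show that if an undistorted subgroup is not strongly quasiconvex, then this is witnessed by pairs of long paths which run side by side. Paths in a Cayley graph are edge paths, identified with their sequences of vertices. The length of $\gamma$ is denoted by $\abs\gamma$.

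\begin{defn}
Let $(\alpha_n,\beta_n)$ be a sequence of pairs of paths in a Cayley graph, and let $\ell_n$ be the distance between the endpoints of $\alpha_n$. The sequence is \emph{parallel} if:
\begin{enumerate}
\item $\ell_n\to\infty$ and $\abs{\alpha_n}+\abs{\beta_n}=O(\ell_n)$.
\item The initial points of $\alpha_n$ and $\beta_n$ are at distance $o(\ell_n)$, and so are the terminal points.
\item $d(\alpha_n,\beta_n)\to\infty$.
\end{enumerate}
\end{defn}

The following lemma is a variation on Proposition 3.1 in \cite{Tran}.

\begin{lem}\label{parallel}
Let $H$ be an undistorted subgroup of $G$. Choose a finite generating set of $G$ which contains a generating set of $H$.
\begin{enumerate}
\item If $H$ is not strongly quasiconvex, then there is a parallel sequence with $\alpha_n\subset H$ and $d(\beta_n,H)\to\infty$.
\item If $H$ is not stable, then there is a parallel sequence with $\alpha_n\subset H$.
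\end{enumerate}
\end{lem}

\begin{proof}
Call a path \emph{$K$--efficient} if each subpath, with endpoints $u$ and $v$, has length at most $Kd(u,v)+K$. Every quasi-geodesic between two vertices is at bounded Hausdorff distance from a $K$--efficient path with the same endpoints, where the bound and $K$ depend only on the quasi-geodesic constants (see \cite[III.H.1.11]{BH}). Geodesics of the Cayley graph of $H$, which we call $H$--geodesics, are uniformly efficient in $G$.

We claim that in both cases there are a constant $K$, $K$--efficient paths $\gamma_n$, and sets $Y_n\subset H$ containing the endpoints of $\gamma_n$, such that
\[D_n=\max_{z\in\gamma_n}d(z,Y_n)\to\infty.\]
In case (1) we take $Y_n=H$. In case (2) we can take for $Y_n$ an $H$--geodesic with the same endpoints as $\gamma_n$. Indeed, otherwise each $K$--efficient path $\gamma$ with endpoints in $H$ lies within a distance depending only on $K$ of such an $H$--geodesic $Y$. The points of $Y$ nearest to consecutive vertices of $\gamma$ then run from one end of $Y$ to the other in bounded steps. So the Hausdorff distance between $\gamma$ and $Y$ is bounded, and $H$ is stable.

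Let $r_n=\lfloor\sqrt{D_n}\rfloor$. Choose a subpath $\beta_n$ of $\gamma_n$ which passes through a vertex at distance $D_n$ from $Y_n$, stays at distance at least $r_n$ from $Y_n$, and has both endpoints at distance exactly $r_n$. Let $\alpha_n$ be an $H$--geodesic in $Y_n$ joining points of $Y_n$ nearest to these endpoints. Then
\[2(D_n-r_n)\leq\abs{\beta_n}\leq K(\ell_n+2r_n)+K.\]
Hence $r_n=o(\abs{\beta_n})$ and $\abs{\beta_n}=O(\ell_n)$. Also $\abs{\alpha_n}=O(\ell_n)$ and $d(\alpha_n,\beta_n)\geq d(Y_n,\beta_n)=r_n$. Therefore the sequence has all the required properties.
\end{proof}

\section{Strong quasiconvexity and finite height in groups with walls}

In this section, we prove Theorem \ref{main}. We first isolate the properties of walls which are common to Coxeter groups and compact special groups.

\subsection{Some background on walls}

Let $G$ act properly, cocompactly, and by cellular isometries on a locally finite $\CAT(0)$ polyhedral complex $X$. We write $d_X$ for the $\CAT(0)$ metric and $d_1$ for the graph metric on the $1$--skeleton, and we fix a vertex $o$.

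A \emph{wall} is a closed convex subset of $X$ which contains no vertex and whose complement has two components, called its \emph{sides}. For a finite family $\FF$ of walls, let $Z(\FF)$ be the subgroup of $G$ which preserves each side of each wall in $\FF$.

\begin{defn}
A $G$--invariant set of walls is a \emph{wall system} if there is $N$ such that:
\begin{enumerate}
\item[(W1)] Each bounded set meets finitely many walls, and any two vertices $x,y$ are separated by exactly $d_1(x,y)$ walls.
\item[(W2)] The walls can be colored with $N$ colors so that distinct walls of the same color are disjoint.
\item[(W3)] Any two vertices are joined by a $d_1$--geodesic which lies in the $N$--neighborhood of the $\CAT(0)$ geodesic between them.
\item[(W4)] Each strictly descending chain of \emph{wall subgroups} $Z(\FF)$ has at most $N$ terms.
\end{enumerate}
\end{defn}

By a \emph{compact special group} we mean the fundamental group of a compact cube complex which admits a local isometry to the Salvetti complex of a right-angled Artin group $A_\Gamma$ (see \cite{HW}). We refer to \cite{Davis} for the basic properties of Davis complexes.

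\begin{lem}\label{systems}
The reflection walls of the Davis complex of a finitely generated Coxeter group form a wall system. So do the hyperplanes of the universal cover of a compact special cube complex.
\end{lem}

\begin{proof}
Property (W1) is standard in both cases. Near each point of a wall, $X$ splits as the product of the wall with an interval. Hence a $\CAT(0)$ geodesic between vertices $x$ and $y$ meets only the walls that separate them, and meets each of these in one point. The components of the complement of all walls are uniformly bounded, and each contains one vertex. Let $x=x_0,\dots,x_k=y$ be the vertices of the components visited by the geodesic. Then $\sum d_1(x_{i-1},x_i)=d_1(x,y)$ and the summands are uniformly bounded. Joining consecutive $x_i$ by $d_1$--geodesics proves (W3).

Let $W$ be a Coxeter group. For (W2) we use the argument of \cite{DJ}. Choose a torsion-free normal subgroup $W_0$ of finite index, and color each wall by the image of its reflection in $W/W_0$. If the walls of $r$ and $r'$ meet and have the same color, then $rr'\in W_0$ fixes a point, so $r=r'$. Next, sides of walls correspond equivariantly to roots in the geometric representation of $W$. Thus each wall subgroup is the pointwise stabilizer of a linear subspace. Along a strictly descending chain of wall subgroups the fixed subspaces strictly increase, which proves (W4).

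In the special case, $G$ is a subgroup of $A_\Gamma$ and $X$ is a $G$--invariant convex subcomplex of the universal cover of the Salvetti complex. Coloring each hyperplane by its label in $\Gamma$ gives (W2). Each wall subgroup is the intersection of $G$ with finitely many conjugates of link subgroups of $A_\Gamma$. Intersections of parabolic subgroups of $A_\Gamma$ are parabolic, and chains of parabolic subgroups have bounded length \cite{DKR}. This gives (W4).
\end{proof}

From now until the proof of Theorem \ref{main}, we fix a group $G$ with a wall system.

\begin{lem}\label{nested}
Pairwise disjoint walls which separate a point $x$ from a point $y$ can be numbered $w_1,\dots,w_m$ so that their sides containing $y$ satisfy $w_1^+\supsetneq\dots\supsetneq w_m^+$.
\end{lem}

\begin{proof}
The walls meet the geodesic from $x$ to $y$ in disjoint intervals, and we number them in this order. Since walls are connected, $w_{i+1}\subset w_i^+$ and $w_i\cap w_{i+1}^+=\varnothing$. The connected set $w_{i+1}^+$ contains $y$ and misses $w_i$, so it lies in $w_i^+$. The inclusion is proper because $w_{i+1}\subset w_i^+$.
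\end{proof}

For a finite family $\FF$ of walls and $R\geq0$, let
\[Y(\FF,R)=\{x\in X\mid d_X(x,w)\leq R\text{ for all }w\in\FF\}.\]
This set is closed, convex, and $Z(\FF)$--invariant. It contains $o$ if $R$ is large.

\begin{lem}\label{cocompact}
The elements $g\in G$ with $go\in Y(\FF,R)$ form finitely many right cosets of $Z(\FF)$, and $Z(\FF)$ acts cocompactly on $Y(\FF,R)$. In particular, wall subgroups are finitely generated and undistorted.
\end{lem}

\begin{proof}
Choose a side $w^+$ of each $w\in\FF$. If $go\in Y(\FF,R)$, then all walls of $g^{-1}\FF$ pass within $R$ of $o$. By (W1), the tuple $(g^{-1}w,g^{-1}w^+)_{w\in\FF}$ takes finitely many values. Two elements giving the same value lie in the same right coset of $Z(\FF)$. This proves the first statement for every $R$. The others follow because $Go$ is coarsely dense in $X$ and $Y(\FF,R)$ is closed and convex.
\end{proof}

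\begin{lem}\label{normalizer}
If $h\in G$ normalizes a wall subgroup $Z$, then $h^m=zc$ for some $m\geq1$, $z\in Z$, and $c\in C_G(Z)$.
\end{lem}

\begin{proof}
Let $Z=Z(\FF)$ and choose $R$ so that $Y=Y(\FF,R)$ contains $o$. Let $z_1,\dots,z_q$ generate $Z$, and let $L=\max d_X(o,z_io)$. For $k\geq0$, the element $h^kz_ih^{-k}$ lies in $Z$ and moves $h^ko$ by at most $L$. The nearest point projection to $Y$ is $1$--Lipschitz and $Z$--equivariant. So this element also moves the projection $p_k$ of $h^ko$ by at most $L$.

By Lemma \ref{cocompact}, there are $u_k\in Z$ such that $d_X(u_kp_k,o)$ is bounded independently of $k$. Put $g_k=u_kh^k$. The elements $g_kz_ig_k^{-1}$ move $o$ by a bounded amount, so they lie in a finite set. Therefore there are $k<k'$ such that $g_k$ and $g_{k'}$ induce the same automorphism of $Z$. The element $c=g_k^{-1}g_{k'}$ centralizes $Z$ and lies in $Zh^{k'-k}$.
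\end{proof}

\subsection{Parallel paths and centralizers}

The following proposition is the key step in the proof of Theorem \ref{main}. The subgroup $H$ is not assumed to be finitely generated.

\begin{prop}\label{key}
Let $H$ be a subgroup of $G$ which absorbs centralizers. Let $(\alpha_n,\beta_n)$ be a parallel sequence in a Cayley graph of $G$ with $\alpha_n\subset H$. Then $d(\beta_n,H)$ does not tend to infinity.
\end{prop}

\begin{proof}
We map the vertices of the paths to $X$ by $g\mapsto go$. Let $R_0$ be an upper bound for the $d_X$--distance between the images of adjacent vertices.

By (W1), the number of walls separating the endpoints of $\alpha_n$ is comparable to $\ell_n$. Only $o(\ell_n)$ walls separate the two initial points, or the two terminal points, of $\alpha_n$ and $\beta_n$. By (W2) and Lemma \ref{nested}, for large $n$ there are walls $w_1,\dots,w_{m_n}$, with $m_n$ comparable to $\ell_n$, and sides
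\[w_1^+\supsetneq\dots\supsetneq w_{m_n}^+\]
which contain both terminal points and neither initial point. We omit $n$ from the notation for these walls. Let $s_i$ and $t_i$ be the first times at which $\alpha_n$ and $\beta_n$ lie in $w_i^+$. These times are nondecreasing in $i$. Put $a_i=\alpha_n(s_i)\in H$ and $b_i=\beta_n(t_i)$. Both $a_io$ and $b_io$ are within $R_0$ of $w_i$.

\smallskip
\textbf{Step 1: Choosing a scale.} A \emph{window} of \emph{length} $p\geq1$ is a family $J=\{w_i,\dots,w_{i+p}\}$, for some value of $n$. Its \emph{cost} is $(s_{i+p}-s_i)+(t_{i+p}-t_i)$. Its \emph{rank} is the largest number of terms in a strictly descending chain of wall subgroups ending with $Z(J)$. If $J\subset I$, then $Z(J)\supset Z(I)$. So the rank of $J$ is at most that of $I$, with equality only if $Z(J)=Z(I)$.

Say that an integer $k$ is \emph{attained} if, for some constant $A$, there are arbitrarily long windows with rank at most $k$ and cost at most $A$ times their length. The windows $\{w_1,\dots,w_{m_n}\}$ show that $N$ is attained, and $0$ is not attained. Let $k$ be the least attained integer and $A$ a corresponding constant. Since $k-1$ is not attained, we can fix $p$ such that every window of length $p$ and cost at most $4Ap$ has rank at least $k$. We call the windows of this length and cost \emph{cheap}.

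Let $R=(4Ap+1)R_0$. If $J=\{w_i,\dots,w_{i+p}\}$ is cheap, then
\begin{equation}\label{near}
a_io,\ b_io\in Y(J,R).
\end{equation}
The \emph{pattern} of $J$ is the tuple $(a_i^{-1}w_{i+j},a_i^{-1}w_{i+j}^+)_{0\leq j\leq p}$. By (W1) and \eqref{near}, all patterns of cheap windows belong to one finite set.

\smallskip
\textbf{Step 2: Finding a repeated pattern.} Let $I$ be a window of length $L\geq p$, rank at most $k$, and cost at most $AL$. It contains $q=\lfloor L/p\rfloor$ consecutive windows of length $p$, each starting at the last wall of the previous one. Their total cost is at most $AL\leq2Apq$, so at least $q/2$ of them are cheap. Each cheap window $J\subset I$ has rank at least $k$, and hence $Z(J)=Z(I)$. If $L$ is large, two of these cheap windows have the same pattern. Call them $J$ and $J'$, and let them start at $w_i$ and $w_{i'}$ with $i<i'$.

We can take $L$ arbitrarily large, and there are finitely many windows for each $n$. Therefore one pattern arises in this way for infinitely many $n$. Let $\FF$ be its family of walls, $v^+$ its first side, and $Z=Z(\FF)$. For each of these $n$, we have $a_i^{-1}b_io\in Y(\FF,R)$ by \eqref{near}. By Lemma \ref{cocompact}, there is a finite set $F\subset G$ such that
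\begin{equation}\label{meets}
\beta_n\cap HZF\neq\varnothing\quad\text{for infinitely many }n.
\end{equation}

\smallskip
\textbf{Step 3: The group $Z$ is virtually contained in $H$.} Fix one of the pairs $J,J'$ with this pattern, and let $h=a_i^{-1}a_{i'}\in H$. Since
\[a_iZa_i^{-1}=Z(J)=Z(J')=a_{i'}Za_{i'}^{-1},\]
the element $h$ normalizes $Z$. Moreover,
\[hv^+=a_i^{-1}w_{i'}^+\subsetneq a_i^{-1}w_i^+=v^+.\]
Since $Z$ preserves $v^+$, no positive power of $h$ lies in $Z$. In particular, $h$ has infinite order.

Write $h^m=zc$ as in Lemma \ref{normalizer}. Then $c$ commutes with $z$ and hence with $h^m$. It has infinite order because $z^jc^j=h^{mj}\notin Z$ for $j\geq1$. As $C_G(h^m)$ is virtually contained in $H$, some power $c^j$ with $j\geq1$ lies in $H$. Therefore $C_G(c^j)$ is virtually contained in $H$ as well, and so is its subgroup $Z$. The proposition now follows from \eqref{meets} and Lemma \ref{cosets}.
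\end{proof}

\begin{cor}\label{relative}
Let $H$ be a subgroup of $G$ which absorbs centralizers, and let $A$ be an undistorted subgroup of $G$. If $H\cap A$ is undistorted, then it is strongly quasiconvex in $A$.
\end{cor}

\begin{proof}
Choose nested finite generating sets for $H\cap A$, $A$, and $G$. If the conclusion fails, Lemma \ref{parallel} gives a parallel sequence in the Cayley graph of $A$ with $\alpha_n\subset H\cap A$ and $d(\beta_n,H\cap A)\to\infty$. Since $A$ is undistorted, the sequence is also parallel in $G$. Since $\beta_n\subset A$, Lemma \ref{cosets} gives $d(\beta_n,H)\to\infty$. This contradicts Proposition \ref{key}.
\end{proof}

\subsection{A criterion for undistortion}

We now show that distortion can be ruled out by looking at one wall at a time. Related criteria were proved for hyperbolic groups in \cite{BL} and for right-angled Artin groups in \cite{KMT}. For a subgroup $K$ and a wall $w$, we write $K_w=K\cap Z(\{w\})$.

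\begin{prop}\label{undistorted}
Let $K$ be a finitely generated subgroup of $G$. Assume that for each wall $w$ separating two points of $Ko$ there is $R_w$ such that any two points of $K_wo$ are joined by a $d_1$--geodesic in the $R_w$--neighborhood of $Ko$. Then $K$ is undistorted.
\end{prop}

\begin{proof}
By (W1), the endpoints of each edge of $X$ are separated by exactly one wall, which we call \emph{dual} to the edge. The walls dual to the edges of a $d_1$--geodesic are those separating its endpoints. Let $\mathcal V$ be the set of walls separating two points of $Ko$.

For each element $s$ of a finite generating set of $K$, choose a $d_1$--geodesic from $o$ to $so$. The union $\Lambda_0$ of their $K$--translates is a connected graph whose dual walls are exactly those of $\mathcal V$. Hence $\mathcal V$ consists of finitely many $K$--orbits, represented by walls $w_1,\dots,w_q$. For each $i$ and each $g\in K_{w_i}$, choose a $d_1$--geodesic from $o$ to $go$ as in the hypothesis. Let $\Lambda$ be the union of $\Lambda_0$ with all $K$--translates of these paths. This graph is connected and lies in a bounded neighborhood of $Ko$, so $K$ acts on it properly and cocompactly. All its dual walls belong to $\mathcal V$. It suffices to prove that its path metric $d_\Lambda$ is bounded above by a linear function of $d_1$.

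An element of $K$ taking one edge dual to $w_i$ to another stabilizes $w_i$. So the edges of $\Lambda$ dual to $w_i$ form finitely many $K_{w_i}$--orbits. Choose $B$ such that, for every $i$, their endpoints are within $d_\Lambda$--distance $B$ of $K_{w_i}o$. The metrics $d_\Lambda$ and $d_1$ agree on $K_{w_i}o$ by construction. Therefore
\begin{equation}\label{shortcut}
d_\Lambda(u,u')\leq d_1(u,u')+4B
\end{equation}
whenever $u$ and $u'$ are endpoints of edges of $\Lambda$ dual to the same wall.

Let $x,z,y$ be vertices which lie in this order on a $d_\Lambda$--geodesic $\gamma$. Let $m$ be the number of walls which separate $z$ from both $x$ and $y$. We claim that $m\leq2BN$. Assume $m>0$. By (W2) and Lemma \ref{nested}, there are $k\geq m/N$ such walls $v_1,\dots,v_k$ whose sides containing $z$ satisfy $v_1^+\supset\dots\supset v_k^+$. The path $\gamma$ has an edge dual to $v_1$ before $z$ and another one after $z$. Let $u$ and $u'$ be their endpoints outside $v_1^+$. Each $v_j$ separates $z$ from both $u$ and $u'$, so
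\[d_\Lambda(u,u')\geq d_1(u,z)+d_1(z,u')\geq d_1(u,u')+2k.\]
By \eqref{shortcut} we get $k\leq2B$, which proves the claim. Consequently,
\begin{equation}\label{additive}
d_1(x,y)=d_1(x,z)+d_1(z,y)-2m\geq d_1(x,z)+d_1(z,y)-4BN.
\end{equation}

There are finitely many $K$--orbits of pairs of vertices of $\Lambda$ at $d_1$--distance at most $4BN$. So there is an integer $M$ such that $d_\Lambda\geq M$ implies $d_1\geq4BN+1$, where we take $B$ and $N$ to be integers. A $d_\Lambda$--geodesic of length $L\geq M$ can be cut into $\lfloor L/M\rfloor$ pieces of length at least $M$. By repeated use of \eqref{additive}, its endpoints are at $d_1$--distance at least $\lfloor L/M\rfloor$.
\end{proof}

\begin{prop}\label{induction}
Let $H$ be a subgroup of $G$ which absorbs centralizers. If $H\cap Z$ is finitely generated for every wall subgroup $Z$, then $H$ is strongly quasiconvex in $G$.
\end{prop}

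\begin{proof}
We prove that $H\cap Z$ is strongly quasiconvex in $Z$ for every wall subgroup $Z=Z(\FF)$. The case $\FF=\varnothing$ is the proposition. By (W4), we may assume that the statement holds for all wall subgroups properly contained in $Z$.

Let $K=H\cap Z$ and let $w$ be a wall separating two points of $Ko$. Some element of $Z$ takes a point on one side of $w$ to a point on the other side. Hence $Z'=Z(\FF\cup\{w\})$ is a proper subgroup of $Z$, and $K_w=H\cap Z'$ is strongly quasiconvex in $Z'$. By Lemma \ref{cocompact}, the group $Z'$ acts properly and cocompactly on a convex subset of $X$ containing $o$. So the $\CAT(0)$ geodesics between points of $K_wo$ lie in a bounded neighborhood of $K_wo$. By (W3), the hypothesis of Proposition \ref{undistorted} holds for $w$.

Thus $K$ is undistorted. Since $Z$ is also undistorted, Corollary \ref{relative} shows that $K$ is strongly quasiconvex in $Z$.
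\end{proof}

\subsection{Main theorem}

We can now assemble the proof.

\begin{proof}[Proof of Theorem \ref{main}]
If $H$ is strongly quasiconvex, then it is undistorted and has finite height and finite width by Theorem \ref{tran}(1). Its intersections with wall subgroups are finitely generated by Lemma \ref{cocompact} and Theorem \ref{tran}(2).

By Lemma \ref{absorb}, it remains to prove that $H$ is strongly quasiconvex if it absorbs centralizers and either is undistorted or meets all wall subgroups in finitely generated groups. Let $G_0$ be the finite index subgroup of $G$ which carries the wall system of Lemma \ref{systems}. The hypotheses pass to the subgroup $H_0=H\cap G_0$ of $G_0$. So $H_0$ is strongly quasiconvex in $G_0$, by Corollary \ref{relative} with $A=G_0$ in the first case and by Proposition \ref{induction} in the second. The inclusion $G_0\to G$ is a quasi-isometry and $H_0$ has finite index in $H$. Therefore $H$ is strongly quasiconvex in $G$.
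\end{proof}

\section{Coxeter groups, finite generation, and lower relative divergence}

In this section, we deduce the applications of Theorem \ref{main} stated in the introduction.

\subsection{Strongly quasiconvex subgroups of Coxeter groups}

Let $(W,S)$ be a Coxeter system with $S$ finite. Parabolic subgroups of $W$ are undistorted, and intersections of parabolic subgroups are parabolic. So each element lies in a smallest parabolic subgroup, its \emph{parabolic closure}. For $T\subset S$, let $T^\perp$ be the set of generators outside $T$ which commute with all of $T$. We use the following two facts.

\begin{thm}\label{krammer}
Let $T\subset S$.
\begin{enumerate}
\item \textup{(\cite{Deodhar}, \cite[Section 3.1]{Krammer})} If all irreducible factors of $W_T$ are infinite, then the normalizer of $W_T$ in $W$ is $W_T\times W_{T^\perp}$.
\item \textup{(\cite[Corollary 6.3.10]{Krammer})} If $W_T$ is infinite, irreducible, and not affine, and $h$ has parabolic closure $W_T$, then $\langle h\rangle$ has finite index in $C_{W_T}(h)$.
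\end{enumerate}
\end{thm}

\begin{lem}\label{wide}
A subgroup $H$ of $W$ which satisfies condition (2) of Theorem \ref{coxeter} absorbs centralizers.
\end{lem}

\begin{proof}
Let $h\in H$ have infinite order. Replacing $h$ by a positive power can only enlarge its centralizer. So we may assume that the parabolic closure of $h$ has minimal rank among those of its positive powers. This closure then has no finite irreducible factor. After conjugating $h$ and $H$, we may assume that it is a special subgroup $W_T$. The group $C_W(h)$ normalizes $W_T$, so it lies in the parabolic subgroup $P=W_T\times W_{T^\perp}$.

If $P$ is wide, then it is virtually contained in $H$ because $H\cap P$ is infinite. Otherwise $W_{T^\perp}$ is finite, and $W_T$ is irreducible and either infinite dihedral or not affine. In both cases $\langle h\rangle$ has finite index in $C_W(h)=C_{W_T}(h)\times W_{T^\perp}$.
\end{proof}

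\begin{proof}[Proof of Theorem \ref{coxeter}]
The stabilizer of the wall of a reflection is the centralizer of that reflection. Hence, if $\FF$ is the family of walls of a finite set $F$ of reflections, then $Z(\FF)$ has finite index in $C_W(F)$. So condition (1) says that $H$ meets all wall subgroups in finitely generated groups. Both sufficiency statements now follow from Lemma \ref{wide} and Theorem \ref{main}.

Conversely, let $H$ be strongly quasiconvex. Then $H$ is undistorted and satisfies (1), by Theorem \ref{main}. A wide parabolic subgroup is undistorted and is virtually a product of two infinite finitely generated groups. So (2) follows from Lemma \ref{product}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{racg}]
The centralizer of a vertex of $\Gamma$ is generated by its star. So the groups $C_W(F)$ of Theorem \ref{coxeter} are parabolic. The subgroup $G_\Lambda$ is wide exactly when $\Lambda$ is a join of two non-complete graphs. The corollary follows from Theorem \ref{coxeter} and Theorem \ref{tran}(2).
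\end{proof}

\subsection{Finitely generated subgroups and lower relative divergence}

\begin{proof}[Proof of Corollary \ref{fg}]
Let $H$ be finitely generated and absorb centralizers. By Theorem \ref{main} and Lemma \ref{absorb}, it suffices to show that $H\cap Z(\FF)$ is finitely generated when $\FF$ is not empty. The group $Z(\FF)$ is finitely generated and lies in the stabilizer $P$ of a wall. So it is enough to show that $H\cap P$ is finite or has finite index in $P$. This is clear if $P$ is finite or virtually cyclic.

Assume that $P$ is virtually contained in $A\times B$ and that $H\cap P$ is infinite. Since $G$ is virtually torsion-free, each infinite subgroup of $G$ has an element of infinite order. Thus $H$ contains an infinite order element $ab$ with $a\in A$ and $b\in B$. We may assume that $a$ has infinite order. Since $a$ commutes with $ab$, a positive power of $a$ lies in $H$. This power is centralized by $B$, so $B$ is virtually contained in $H$. Hence $H$ contains an infinite order element of $B$, and $A$ is virtually contained in $H$ too. Therefore $A\times B$ and $P$ are virtually contained in $H$.
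\end{proof}

\begin{proof}[Proof of Corollary \ref{div}]
One direction follows from Theorem \ref{tran}(4). Assume that $H$ is not strongly quasiconvex. By Theorem \ref{main} or Corollary \ref{fg}, there is an infinite order element $h\in H$ whose centralizer is not virtually contained in $H$. Passing to a power, we may assume that $h$ lies in a finite index $\CAT(0)$ subgroup $G_0$ of $G$. Then $C=C_{G_0}(h)$ is finitely generated and $\langle h\rangle$ is undistorted (see \cite[III.$\Gamma$.4]{BH}).

By Lemma \ref{cosets}, the distance to $H$ is unbounded on $C$. Since $C$ is finitely generated, there is a constant $L$ such that for every $r>0$ some $c\in C$ satisfies
\[r+d(1,h)\leq d(c,H)\leq r+L.\]
For all $i$ we have $d(ch^i,H)=d(h^ic,H)=d(c,H)$. Joining $c,ch,\dots,ch^k$ by geodesics therefore gives a path of length $kd(1,h)$ outside $N_r(H)$. We extend each end by at most $L$ along a shortest path to $H$, until it is at distance exactly $r$ from $H$. The new endpoints are at least $d(1,h^k)-2L$ apart. For fixed $n$, this is at least $nr$ for some $k=O(r)$. Hence $\sigma^n_\rho(r)=O(r)$ for all $n$ and $\rho$.
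\end{proof}

\section{Strong quasiconvexity and stability in hierarchically hyperbolic groups}

In this section, we prove Theorems \ref{hhg} and \ref{stable}, and we construct the example of Proposition \ref{example}.

\subsection{Some background on hierarchically hyperbolic groups}

We refer to \cite{BHS} for the full definition and list only the properties that we use (see also \cite{ABD,RST}).

A hierarchically hyperbolic group $(G,\Dom)$ has a set $\Dom$ of \emph{domains}. Two distinct domains are properly nested ($V\sqsubset U$), orthogonal ($V\perp U$), or transverse ($V\pitchfork U$). Nesting is a partial order with a largest element $S$. Each domain $U$ has a geodesic space $\CC U$ and a projection $\pi_U\colon G\to\CC U$. If $V\sqsubset U$ or $V\pitchfork U$, there is a point $\rho^V_U\in\CC U$. Here we have chosen one point from each of the uniformly bounded sets in the usual definition. We write $d_U$ for the distance in $\CC U$ and omit $\pi_U$ from this notation.

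For any word metric on $G$, there are constants $E\geq1$, $N$, and $s_0$ such that every $\CC U$ is $E$--hyperbolic and the following hold for all $x,y\in G$.
\begin{enumerate}
\item[(H1)] $d_U(x,y)\leq Ed(x,y)$. The group $G$ acts on $\Dom$ with finitely many orbits and preserves the three relations. The numbers $d_U(x,y)$ and $d_U(x,\rho^V_U)$ change by at most $E$ when $x,y,U,V$ are translated by the same element of $G$.
\item[(H2)] A set of pairwise non-transverse domains has at most $N$ elements.
\item[(H3)] (Consistency.) If $U\pitchfork V$, then $d_U(x,\rho^V_U)\leq E$ or $d_V(x,\rho^U_V)\leq E$.
\item[(H4)] (Bounded geodesic image.) If $V\sqsubset U$ and $d_V(x,y)>E$, then each geodesic from $\pi_U(x)$ to $\pi_U(y)$ passes within $E$ of $\rho^V_U$.
\item[(H5)] (Large links.) For each domain $W$ there is a set of at most $Ed_W(x,y)+E$ domains properly nested in $W$, such that every $V\sqsubset W$ with $d_V(x,y)\geq E$ equals or is nested in one of them.
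\item[(H6)] (Distance formula.) For $s\geq s_0$, the sum of those $d_U(x,y)$ which are at least $s$ agrees with $d(x,y)$ up to multiplicative and additive constants depending only on $s$.
\item[(H7)] (Product regions.) For each domain $U$ and all large $\kappa$, the set
\[P_U(\kappa)=\{z\in G\mid d_V(z,\rho^U_V)\leq\kappa\text{ whenever }U\sqsubset V\text{ or }U\pitchfork V\}\]
is at finite Hausdorff distance from the image of a quasi-isometric embedding of a product of two geodesic spaces. If $U$ is a product domain, then both factors are unbounded.
\end{enumerate}

We note two consequences. By (H1), there is a common bound for the diameters of those sets $\pi_U(G)$ which are bounded. By (H6), if $d(x_n,y_n)\to\infty$, then there are domains $V_n$ with $d_{V_n}(x_n,y_n)\to\infty$.

We also need a fact about $E$--hyperbolic spaces. Let $\sigma\colon[0,L]\to\CC U$ be a geodesic, and define
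\[\varphi(p)=\tfrac12\bigl(L+d_U(\sigma(0),p)-d_U(\sigma(L),p)\bigr)\in[0,L].\]
This function is $1$--Lipschitz and satisfies $\varphi(\sigma(t))=t$. There is $\delta$, depending only on $E$, such that for all $p,q\in\CC U$:
\begin{enumerate}
\item[(T1)] On each geodesic from $p$ to $q$, the values of $\varphi$ are within $\delta$ of the interval with endpoints $\varphi(p)$ and $\varphi(q)$.
\item[(T2)] If $\abs{\varphi(p)-\varphi(q)}>\delta$, then $d_U\bigl(p,\sigma(\varphi(p))\bigr)\leq d_U(p,q)+\delta$.
\end{enumerate}
Indeed, in a tree $\sigma(\varphi(p))$ is the point of $\sigma$ nearest to $p$, and both statements hold with $\delta=0$. The general case follows by tree approximation.

\subsection{Parallel paths and product domains}

We first show that a definite proportion of a large distance is carried by relatively few domains.

\begin{lem}\label{few}
Let $s\geq\max\{s_0,E\}$ and let $\ell_n=d(x_n,y_n)\to\infty$. After passing to a subsequence, there are $c>0$ and finite sets $\RR_n$ of domains such that $d_U(x_n,y_n)\geq s$ for all $U\in\RR_n$, and
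\[\abs{\RR_n}=o(\ell_n),\qquad\sum_{U\in\RR_n}d_U(x_n,y_n)\geq c\ell_n.\]
\end{lem}

\begin{proof}
The \emph{level} of $U$ is the largest number of terms in a nested chain with largest element $U$. It is at most $N$. For given $n$, call $U$ \emph{relevant} if $d_U(x_n,y_n)\geq s$. Let $\Sigma_k(n)$ be the sum of $d_U(x_n,y_n)$ over the relevant domains of level $k$. By (H6), there is a largest $k$ for which $\Sigma_k(n)/\ell_n$ does not tend to zero. Pass to a subsequence on which $\Sigma_k(n)\geq c\ell_n$ for some $c>0$, and let $\RR_n$ be the set of relevant domains of level $k$. If $k$ is the level of $S$, then $\RR_n=\{S\}$ and we are done.

Otherwise, for each $W$ choose a set as in (H5) for the points $x_n,y_n$, and call its elements the \emph{children} of $W$. Each $U\in\RR_n$ is the last term of a sequence $S=W_0,W_1,\dots,W_r=U$, with $1\leq r<N$, in which every term is a child of the previous one. Let $W_i$ be the last term before $U$ which is relevant or equal to $S$. Its level is greater than $k$. Each term strictly between $W_i$ and $U$ has at most $Es+E$ children. Therefore
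\[\abs{\RR_n}\leq N(Es+E)^N\sum_W\bigl(Ed_W(x_n,y_n)+E\bigr),\]
where $W$ ranges over $S$ and the relevant domains of level greater than $k$. The sum is at most $Es+E+2E\sum_{j>k}\Sigma_j(n)$, which is $o(\ell_n)$ by the choice of $k$.
\end{proof}

The next proposition replaces Proposition \ref{key}. In place of walls we use preimages of intervals under the functions $\varphi\circ\pi_U$. These are similar to the curtains of Petyt-Spriano-Zalloum \cite{PSZ}.

\begin{prop}\label{keyhhg}
Let $H$ be a subgroup of $G$, and let $(\alpha_n,\beta_n)$ be a parallel sequence in a Cayley graph of $G$ with $\alpha_n\subset H$. Then there are a product domain $U$ and a finite set $F\subset G$ such that $H\cap\Stab(U)$ is infinite and $\beta_n$ meets $H\Stab(U)F$ for infinitely many $n$.
\end{prop}

\begin{proof}
Let $\alpha_n$ run from $x_n$ to $y_n$. Extend $\beta_n$ to a path $\bar\beta_n$ from $x_n$ to $y_n$ by adding two geodesics of length $o(\ell_n)$. Choose $K$ such that $\abs{\alpha_n}+\abs{\bar\beta_n}+2\leq K\ell_n$ for large $n$. Let
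\[T=s_0+5E+2\delta,\]
and take a subsequence, a constant $c$, and sets $\RR_n$ as in Lemma \ref{few} with $s=6T$.

For $U\in\RR_n$, choose a geodesic $\sigma_U$ from $\pi_U(x_n)$ to $\pi_U(y_n)$. Let $\varphi_U$ be the associated function and put $f_U=\varphi_U\circ\pi_U$. The function $f_U$ changes by at most $E$ along an edge. For each integer $j\geq1$ with $(j+2)T\leq d_U(x_n,y_n)$, define the \emph{slab}
\[\Omega(U,j)=\{z\in G\mid jT\leq f_U(z)<(j+1)T\}.\]
The domain $U$ has at least $d_U(x_n,y_n)/(2T)$ slabs. So there are at least $c\ell_n/(2T)$ slabs in total.

\smallskip
\textbf{Step 1: Each vertex lies in at most $N$ slabs.} The slabs of one domain are disjoint. By (H2), it suffices to show that slabs of transverse domains $U,V\in\RR_n$ are disjoint. Suppose that $z$ lies in a slab of each. By (H3), we may assume that $d_U(z,\rho^V_U)\leq E$. Both $d_U(x_n,z)$ and $d_U(y_n,z)$ are at least $T$. Hence $\pi_U(x_n)$ and $\pi_U(y_n)$ are more than $E$ away from $\rho^V_U$. By (H3) again, $\pi_V(x_n)$ and $\pi_V(y_n)$ are within $E$ of $\rho^U_V$. This contradicts $d_V(x_n,y_n)\geq6T$.

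\smallskip
\textbf{Step 2: Both paths cross many slabs of one domain quickly.} Consider a slab $\Omega(U,j)$ and a path from $x_n$ to $y_n$. Let $t'$ be the first time at which $f_U\geq(j+1)T$, and let $t$ be the last earlier time at which $f_U<jT$. The restriction of the path to $[t+1,t'-1]$ is its \emph{crossing} of the slab. The crossing lies in the slab, and its first and last vertices $z,z'$ satisfy
\begin{equation}\label{crossing}
jT\leq f_U(z)\leq jT+E,\qquad f_U(z')\geq(j+1)T-E.
\end{equation}
In particular, $d_U(z,z')\geq T-2E$.

The \emph{cost} of a slab is the total number of times in its crossings by $\alpha_n$ and $\bar\beta_n$. By Step 1, the sum of all costs is at most $NK\ell_n$. Let $D=4TNK/c$. Then at most $c\ell_n/(4T)$ slabs have cost greater than $D$. Also by Step 1, only $o(\ell_n)$ crossings by $\bar\beta_n$ use a vertex of the two added geodesics. Call a slab \emph{good} if it has cost at most $D$ and its crossing by $\bar\beta_n$ is a subpath of $\beta_n$. For large $n$ there are at least $c\ell_n/(5T)$ good slabs. Since $\abs{\RR_n}=o(\ell_n)$, there are domains $U_n\in\RR_n$ whose number $m_n$ of good slabs tends to infinity.

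\smallskip
\textbf{Step 3: For large $n$, the domain $U_n$ is a product domain.} Write $U=U_n$ and fix a good slab $\Omega(U,j)$. Let its crossing by $\alpha_n$ run from $a$ to $a'$, and its crossing by $\beta_n$ from $b$ to $b'$. Then $d_V(a,a')\leq ED$ and $d_V(b,b')\leq ED$ for every domain $V$. We claim that
\begin{equation}\label{bound}
d_V(a,b)\leq2ED+2E+2\delta\quad\text{if $V$ is not orthogonal to $U$.}
\end{equation}

\textbf{Case 1:} $V=U$. By \eqref{crossing} and (T2), the point $\pi_U(a)$ is within $ED+\delta$ of $\sigma_U(f_U(a))$, and similarly for $b$. Since $\abs{f_U(a)-f_U(b)}\leq E$, the claim follows.

\textbf{Case 2:} $V\pitchfork U$. Since $d_U(a,a')>2E$, one of $\pi_U(a),\pi_U(a')$ is more than $E$ away from $\rho^V_U$. By (H3), we get $d_V(a,\rho^U_V)\leq ED+E$. The same bound holds for $b$.

\textbf{Case 3:} $U\sqsubset V$. By (H4), a geodesic from $\pi_V(a)$ to $\pi_V(a')$ passes within $E$ of $\rho^U_V$. Again $d_V(a,\rho^U_V)\leq ED+E$, and the same bound holds for $b$.

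\textbf{Case 4:} $V\sqsubset U$. By \eqref{crossing} and (T1), we have $\varphi_U\leq jT+E+\delta$ on a geodesic from $\pi_U(a)$ to $\pi_U(b)$. Similarly, $\varphi_U\geq(j+1)T-E-\delta$ on a geodesic from $\pi_U(a')$ to $\pi_U(b')$. These geodesics are more than $2E$ apart, so they do not both pass within $E$ of $\rho^V_U$. By (H4), either $d_V(a,b)\leq E$ or $d_V(a',b')\leq E$. In both cases $d_V(a,b)\leq2ED+E$.

This proves \eqref{bound}, and the bound there does not depend on $n$. On the other hand, $d(a,b)\geq d(\alpha_n,\beta_n)\to\infty$. So there are domains $V_n$ with $d_{V_n}(a,b)\to\infty$. For large $n$, the domain $V_n$ is unbounded, and it is orthogonal to $U_n$ by \eqref{bound}. The domain $U_n$ is also unbounded for large $n$, because $d_{U_n}(x_n,y_n)\geq m_nT$.

\smallskip
\textbf{Step 4: The stabilizer.} By (H6), the set
\[\mathfrak F=\{V\in\Dom\mid d_V(1,g)\geq s_0\text{ for some $g$ with }d(1,g)\leq D\}\]
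is finite. Let $z$ and $z'$ be the first and last vertices of one of the two crossings of a good slab of $U_n$. By (H1),
\[d_{z^{-1}U_n}(1,z^{-1}z')\geq T-3E\geq s_0,\]
so $z^{-1}U_n\in\mathfrak F$. Hence there are $m_n$ distinct vertices $a\in\alpha_n\subset H$ with $a^{-1}U_n\in\mathfrak F$. Let $a_n$ be one of them. There is also $b_n\in\beta_n$ with $b_n^{-1}U_n\in\mathfrak F$. After passing to a subsequence, $a_n^{-1}U_n$ is a fixed product domain, which we now call $U$.

The set $Q=\{g\in G\mid g^{-1}U\in\mathfrak F\}$ has the form $\Stab(U)F$ with $F$ finite. It contains the $m_n$ elements $a_n^{-1}a$ of $H$, for every $n$. Therefore some right coset of $\Stab(U)$ contains infinitely many elements of $H$, and $H\cap\Stab(U)$ is infinite. Finally, $a_n^{-1}b_n\in Q$, so $b_n\in H\Stab(U)F$.
\end{proof}

\subsection{Characterizations of strong quasiconvexity and stability}

Let $U$ be a product domain and $z\in P_U(\kappa)$. By (H1), we have $\Stab(U)z\subset P_U(\kappa+E)$. So, by (H7), the group $\Stab(U)$ satisfies the hypothesis on $P$ in Lemma \ref{product}.

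\begin{proof}[Proof of Theorem \ref{hhg}]
Condition (1) implies condition (2) by Theorem \ref{tran}(1) and Lemma \ref{product}. Assume that (2) holds and that $H$ is not strongly quasiconvex. By Lemma \ref{parallel}, there is a parallel sequence with $\alpha_n\subset H$ and $d(\beta_n,H)\to\infty$. Let $U$ and $F$ be given by Proposition \ref{keyhhg}. Since $H\cap\Stab(U)$ is infinite, $\Stab(U)$ is virtually contained in $H$. By Lemma \ref{cosets}, the set $H\Stab(U)F$ lies in a bounded neighborhood of $H$. This is a contradiction, because it meets infinitely many $\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
A stable subgroup is undistorted and hyperbolic, and infinite cyclic subgroups of hyperbolic groups are strongly quasiconvex. So its infinite order elements are Morse in $G$ by Theorem \ref{tran}(3).

Now let $H$ be undistorted and not stable. We will find an infinite order element of $H$ which is neither Morse nor loxodromic on $\CC S$. By Lemma \ref{parallel} and Proposition \ref{keyhhg}, there is a product domain $U$ such that $H\cap\Stab(U)$ is infinite.

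Each finitely generated subgroup of $G$ is virtually abelian or contains a nonabelian free group \cite{DHS}, and $G$ has finitely many conjugacy classes of finite subgroups \cite{HHP}. So a torsion subgroup of $G$ is locally finite with a bound on the orders of its finite subgroups, and hence is finite. Therefore $H\cap\Stab(U)$ contains an element $h$ of infinite order.

Since $U\sqsubset S$, the numbers $d_S(h^k,\rho^U_S)$ are bounded by (H1). So $h$ is not loxodromic on $\CC S$. If $h$ were Morse, then Lemma \ref{product}, applied to $\langle h\rangle$, would give a quasi-isometric embedding of a product of two unbounded geodesic spaces into a line. This is impossible, since such a product is not hyperbolic.
\end{proof}

\subsection{An almost malnormal subgroup which is not strongly quasiconvex}

A group acting properly and cocompactly on a product of two trees is hierarchically hyperbolic, with one domain for each tree and one bounded maximal domain. Thus the following example shows that the condition on stabilizers in Theorem \ref{hhg} cannot be replaced by finite height.

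\begin{proof}[Proof of Proposition \ref{example}]
Let $\mathcal O$ be the ring of Hamilton quaternions with coefficients in $\ZZ[1/15]$, and let $G=\mathcal O^\times/\ZZ[1/15]^\times$. The rational Hamilton quaternion algebra is definite and splits at $3$ and $5$. So $G$ is a cocompact lattice in $\mathrm{PGL}_2(\QQ_3)\times\mathrm{PGL}_2(\QQ_5)$ (see \cite{Vigneras} and \cite{RR}). It acts properly and cocompactly on the product of the two Bruhat-Tits trees.

Let $H\leq G$ consist of the classes of the units which normalize the subfield $\QQ(i)$. This field is its own centralizer, so the image of $\ZZ[i,1/15]^\times$ has index at most $2$ in $H$. The group $\ZZ[i,1/15]^\times$ is generated by $i$, $3$, $2+i$, and $2-i=5/(2+i)$. No nonzero power of $h=2+i$ is rational, because $2+i$ and $2-i$ are non-associate Gaussian primes. Hence the class of $h$ generates an infinite cyclic subgroup of finite index in $H$. In particular, $H$ is undistorted in the $\CAT(0)$ group $G$.

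Let $g\in\mathcal O^\times$ and suppose that $H\cap gHg^{-1}$ is infinite. Then $gh^ag^{-1}=\lambda h^b$ for some nonzero integers $a,b$ and some $\lambda\in\QQ^\times$. Each of $h^a$ and $\lambda h^b$ generates the field $\QQ(i)$. So $g$ normalizes $\QQ(i)$ and its class lies in $H$. Thus $H$ is almost malnormal. Finally, $H$ is infinite and has infinite index in $G$, so it is not strongly quasiconvex by Lemma \ref{product} with $P=G$.
\end{proof}

\end{document}
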